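\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle_d}
\newcommand{\Prob}{{\bf P}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }
\begin{document}

\title{Absence of a dynamical transition for a particle in a squared Gaussian potential above one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Brownian particle in the potential $\psi=\phi^2/2$, with $\phi$ a short range correlated Gaussian field, has a dynamical transition in one dimension, where its diffusion constant is $\sqrt{1-\beta^2}$. For a field with Gaussian correlation function we prove that the transition is absent in every dimension $D\geq 2$. For $D\geq 3$ the diffusion constant is bounded below by a positive constant independent of the temperature $T$. For $D=2$ it vanishes only as $T\to0$, and lies between two powers of $T$. When $\phi$ is the linear interpolation of independent Gaussian variables on the triangular lattice, we show that it is of exact order $(T\ln(1/T))^{7/6}$. The proofs rest on the percolation properties of the level sets of $\phi$.
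\end{abstract}

\maketitle

\section{Introduction}

A single particle in a frozen random potential is among the simplest caricatures of a glass. Its slowing down is usually explained by a trap picture, in which barriers are crossed in Arrhenius times and normal diffusion breaks down when the mean of these times diverges \cite{bouge}. For a short range Gaussian potential this mean is always finite. Barriers with an exponential tail make it diverge at a non-zero temperature.

Touya and Dean \cite{td} realised this mechanism with the potential $\psi=\phi^2/2$, where $\phi$ is Gaussian with unit variance. In one dimension they found the diffusion constant $\kappa_e=\sqrt{1-\beta^2}$, which vanishes at the inverse temperature $\beta=1$. They raised the possibility that this transition is special to one dimension, where no barrier can be avoided. Using duality they obtained the same formula in two dimensions, but for a different potential: a difference of two squares, which has arbitrarily deep wells. The potential $\phi^2/2$ itself was not solved for any $D\geq2$.

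Later studies treated other one dimensional potentials \cite{salgado}, diffusing dipoles \cite{tds}, and a renormalisation group approximation in general dimension \cite{dt}. The usual closed approximation of this kind is the power average $\kappa_e\approx\av{e^{-p\beta\psi}}^{1/p}/\av{e^{-\beta\psi}}$ with $p=1-2/D$, where the subscript $d$ denotes the disorder average. For $\psi=\phi^2/2$ it gives $\sqrt{1+\beta}\,e^{-\beta/2}$ when $D=2$, and a decay as $\beta^{-1/(D-2)}$ when $D\geq3$. We shall see that both forms fail at low temperature. On the rigorous side, the harmonic mean bound $\kappa_e\geq\sqrt{1-\beta^2}$ and the invariance principle for degenerate media of \cite{cd} require $\av{e^{\beta\psi}}<\infty$, so they stop at $\beta=1$. The limit $\beta\to\infty$ of Langevin dynamics near the zero set of an analytic potential has recently been studied in bounded domains \cite{larsson}, which does not address transport over large distances.

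At low temperature the particle lives in a layer of width about $\beta^{-1/2}$ around the nodal set $\{\phi=0\}$. This set consists of points for $D=1$ and of the loops of a critical percolation problem for $D=2$. For $D\geq3$ it contains an unbounded surface \cite{drrv}. Percolation has long been used to estimate transport in strong disorder \cite{ahl}, and the heuristic use of the lengths of contour lines is reviewed by Isichenko \cite{isi}. Here we turn this picture into proofs.

As in \cite{td} we consider
\begin{equation}
\dot{\bf X}_t=\eta(t)-\beta\nabla\psi({\bf X}_t),\qquad
\langle\eta_i(t)\eta_j(t')\rangle=2\delta_{ij}\delta(t-t'),
\end{equation}
with $\psi=\phi^2/2$ and the particle started in equilibrium. The diffusion constant is defined by $\langle{\bf X}_t^2\rangle\sim2D\kappa_et$. Except in section \ref{lattice}, $\phi$ is the centred Gaussian field with the correlation function $\Delta(x)=\exp(-x^2/2)$ used in \cite{td}, also called the Bargmann--Fock field. Throughout, $c$ and $C$ are positive constants that do not depend on $\beta$ and may change from line to line.

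We prove three results. First, in every dimension $D\geq3$,
\begin{equation}
\inf_{\beta\geq0}\kappa_e>0,\qquad \limsup_{\beta\to\infty}\kappa_e\leq1-\frac1D .
\label{res3}
\end{equation}
Secondly, for $D=2$, $\kappa_e$ is positive for all $\beta$ and there are exponents $0<a\leq A<\infty$ such that
\begin{equation}
c\,\beta^{-A}\leq\kappa_e\leq C\beta^{-a}\qquad(\beta\geq1).
\label{res2}
\end{equation}
Thirdly, when $\phi$ is the linear interpolation of independent standard Gaussian variables on the triangular lattice,
\begin{equation}
c\left(\frac{\ln\beta}{\beta}\right)^{7/6}\leq\kappa_e\leq C\left(\frac{\ln\beta}{\beta}\right)^{7/6}\qquad(\beta\geq2).
\label{res76}
\end{equation}

\section{Exact Results}

Write $\epsilon=\beta^{-1/2}$ and $\sigma=\exp(-\beta\psi)$. Let $\Lambda_R=[-R,R]^D$ and let $B_R$ be the ball of radius $R$ about the origin. The generator of the process is $\sigma^{-1}\nabla\cdot\sigma\nabla$ and its drift is square integrable. The general theory of reversible processes \cite{kv,dfgw} then shows that $\kappa_e$ exists and that
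\begin{equation}
\kappa_e=\frac{\sigma_e}{\av{\sigma}},\qquad
\sigma_e=\inf_\chi\av{\sigma\,|e_1+\nabla\chi|^2}.
\label{var}
\end{equation}
The infimum is over smooth stationary fields $\chi$ with $\chi$ and $\nabla\chi$ bounded. Since $\psi\geq0$, the conductivity $\sigma_e$ decreases with $\beta$, and $\sigma_e\leq\kappa_e\leq1$. It is therefore enough to prove (\ref{res2}), the positivity of $\kappa_e$, and (\ref{res76}) for large $\beta$.

Any stationary locally Lipschitz $\chi$ may be used in (\ref{var}): one truncates it, multiplies it by a cutoff function of $\psi/n$, and mollifies. By convexity $\chi$ may also depend on additional independent randomness.

In two dimensions there is a dual bound \cite{keller}. Let $f-x_2$ be stationary and locally Lipschitz, with $\av{\sigma^{-1}|\nabla f|^2}<\infty$. The current $J=(\partial_2f,-\partial_1f)$ is divergence free with mean $e_1$, so $\av{J\cdot(e_1+\nabla\chi)}=1$. The Cauchy--Schwarz inequality gives
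\begin{equation}
\sigma_e^{-1}\leq\av{\sigma^{-1}|\nabla f|^2}.
\label{dual}
\end{equation}

We call a random subset of a lattice {\it $\theta$-sparse} if it contains each finite set $F$ with probability at most $\theta^{|F|}$. We use three elementary facts.
\begin{itemize}
\item A set with a fixed finite range of dependence is $\theta$-sparse, with $\theta\to0$ as its one-site probabilities tend to zero.
\item The union of two $\theta$-sparse sets is $2\sqrt\theta$-sparse, whatever their joint law.
\item For any fixed range of adjacency, the cluster of a given site in a $\theta$-sparse set has at least $k$ sites with probability at most $(C\theta)^k$.
\end{itemize}

We also need a finite range version of the field. We have $\phi=q*W$, where $W$ is white noise and $q(x)=(2/\pi)^{D/4}e^{-x^2}$. Given a large scale $R$, put $m=(\ln R)^{2/3}$. Let $q_m\geq0$ be $q$ smoothly cut off between the radii $m$ and $m+1$, and let $\phi_m=q_m*W$. We claim that
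\begin{equation}
\Big\{b\in R\mathbb Z^D:\ \sup_{b+\Lambda_{10R}}|\phi-\phi_m|>1/R\Big\}\quad\mbox{is $o(1)$-sparse as $R\to\infty$.}
\label{trunc}
\end{equation}
To see this, let $Y$ be the square root of the sum of the squared suprema over $b\in F$. The $L^1$ and $L^2$ norms of $q-q_m$ and of its first $D$ derivatives are $O(e^{-m^2/2})$, which is smaller than any power of $1/R$. By Sobolev's and Young's inequalities, $\av{Y^2}\leq C|F|R^De^{-m^2}$, and $Y$ is a Lipschitz function of $W$ with constant $Ce^{-m^2/2}$. Gaussian concentration gives $\Prob(Y>|F|^{1/2}/R)\leq\exp(-c|F|e^{m^2}/R^2)$, which proves (\ref{trunc}).

\step{Three and more dimensions.}
Let $\ell_c$ be the supremum of the levels $\ell$ at which $\{\phi\geq\ell\}$ has an unbounded component. Duminil-Copin, Rivera, Rodriguez and Vanneuville proved that $\ell_c>0$ for $D\geq3$ (theorem 1.1 of \cite{drrv}). Severo proved that for $\ell<\ell_c$ and large $r$,
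\begin{equation}
\Prob\left(B_r\mbox{ is not joined to infinity in }\{\phi\geq\ell\}\right)\leq\exp(-cr^{D-1})
\label{severo}
\end{equation}
(see \cite{severo} and section 1.2 of \cite{drrv}). Fix $h=\ell_c/7$. An unbounded nodal surface need not have positive conductivity, so we first derive the following local statement.

\medskip\noindent
(B) For every $\theta>0$ there are constants $R,r_0,C_0$, a $\theta$-sparse set of bad sites in $R\mathbb Z^D$, and points $x_b^\pm\in b+\Lambda_R$ for each good site $b$, with the following property. If $b,b'$ are good nearest neighbours, then for each sign $x_b^\pm$ is joined to $x_{b'}^\pm$ by a polygonal path in $b+\Lambda_{9R}$, of length at most $C_0$, whose $r_0$-neighbourhood lies in $\{\pm\phi\geq h\}$.
\medskip

The proof of (B) adapts the sprinkling argument of Benjamini and Tassion \cite{bt}, which was used for the free field in \cite{dgrs}.

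Let $N_z$ be the integral of $W$ over the unit cube with corner $z\in\mathbb Z^D$, and let $q_z\geq0$ be the convolution of $q_m$ with the indicator of that cube. Then $\phi_m=\phi^\perp+\sum_zN_zq_z$, with $\phi^\perp$ independent of the $N_z$. Moreover $\sum_zq_z\leq\int q$, and $q_z\geq c_1>0$ on its own cube. Put
\begin{equation}
s=h\Big/\!\int q,\qquad M=(\ln R)^{1/10},\qquad p=e^{-3M^2}.
\end{equation}
Let $N_z'$ be standard Gaussian and $\omega_z$ an independent Bernoulli variable of mean $p$. Set $\omega_z'=\omega_z1_{\{N_z'\leq M\}}$.

For large $R$ the variable $N_z'+M\omega_z'$ is stochastically smaller than $N_z+s$. Indeed, if $\Phi$ is the normal distribution function, it suffices that $p\,\Phi(t)\leq\Phi(t)-\Phi(t-s)$ for $t\leq2M$. By log-concavity $\Phi(t-s)/\Phi(t)$ increases with $t$, so it suffices that $p\leq\Phi(2M)-\Phi(2M-s)$, which is true for large $M$. Coupling the variables independently for each $z$, we obtain
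\begin{equation}
\varphi=\phi^\perp+\sum_zN_z'q_z,\qquad
\hat\varphi=\varphi+M\sum_z\omega_z'q_z\leq\phi_m+h .
\label{couple}
\end{equation}
Here $\varphi$ has the law of $\phi_m$, and the $\omega_z$ are independent of $\phi^\perp$ and the $N_z'$.

Tile space with closed cubes of side $m$. Call a cube irregular if, within distance $2m$ of it, either $\varphi<5h-c_1M$ somewhere or some $N_z'$ exceeds $M$. With probability tending to one as $R\to\infty$:
\begin{enumerate}
\item[(a)] every point of $\Lambda_{4R}$ is within distance $m$ of a path in $\{\varphi\geq5h\}$ that reaches $\partial\Lambda_{10R}$;
\item[(b)] $|\nabla\varphi|\leq R$ on $\Lambda_{10R}$;
\item[(c)] no cluster of touching irregular cubes that meets $\Lambda_{4R}$ has more than $\ln R$ cubes.
\end{enumerate}
Property (a) follows from (\ref{severo}) at level $6h$ and from (\ref{trunc}), because $R^De^{-cm^2}\to0$. Property (b) is a Gaussian tail bound. Property (c) holds because a cube is irregular with probability at most $Cm^De^{-cM^2}\to0$, and the range of dependence is $O(m)$. We condition on $\phi^\perp$ and the $N_z'$, and assume (a)--(c).

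For $0\leq i\leq\sqrt R$ let $V_i=\Lambda_{4R-i\sqrt R}$. An {\it $i$-path} is a path in $\{\varphi\geq5h\}\cap\Lambda_{8R}$ from $V_i$ to $\partial\Lambda_{8R}$. Define $\varphi_i$ like $\hat\varphi$, keeping only the terms $\omega_z'$ with $z\notin V_i$. Let $n_i$ be the number of components of $\{\varphi_i\geq4h\}\cap\Lambda_{8R}$ that contain an $i$-path. By (b) each of them contains a ball of radius $h/R$, so $n_i\leq CR^{2D}$. We show that with very high probability
\begin{equation}
n_{i+1}\leq\max(1,n_i/2).
\label{halve}
\end{equation}

Condition also on the $\omega_z$ with $z\notin V_i$. If all $(i+1)$-paths lie in one of the $n_i$ components, (\ref{halve}) holds. Otherwise let $K$ be one of the components containing an $(i+1)$-path.

Take a box $\Lambda_t$ made of cubes of the tiling, and add the irregular clusters that touch it. The outer boundary $\Sigma$ of this connected set is connected, by the unicoherence of $\mathbb R^D$. It is covered by regular cubes, and by (c) it lies within $Cm\ln R$ of $\partial\Lambda_t$. Varying $t$, we find $R^{1/3}$ such surfaces in $V_i\setminus V_{i+1}$. They surround $V_{i+1}$ and are at distance more than $4m$ from each other and from the boundary of this shell.

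Each $\Sigma$ meets both $K$ and another of the $n_i$ components. By (a), every point of $\Sigma$ is within distance $m$ of one of these components. Since $\Sigma$ is connected, some point of it is within distance $m$ both of $K$ and of another component. The two joining segments meet at most $Cm$ unit cubes. If $\omega_z=1$ for all of these, regularity gives $\varphi_{i+1}\geq5h$ along the segments. This event has probability at least $p^{Cm}=R^{-o(1)}$, independently for the different surfaces.

Thus, except with probability $\exp(-R^{1/4})$, the component $K$ merges with another of the $n_i$ components. If this happens for every $K$, each component counted by $n_{i+1}$ contains two counted by $n_i$, which gives (\ref{halve}).

Now take a union bound over $K$ and $i$, and iterate (\ref{halve}). With probability tending to one, $\{\varphi\geq5h\}$ joins $\Lambda_R$ to $\partial\Lambda_{10R}$, and all its paths in $\Lambda_{8R}$ from $\Lambda_{2R}$ to $\partial\Lambda_{8R}$ lie in one component of $\{\hat\varphi\geq4h\}\cap\Lambda_{8R}$.

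Call $b$ bad if the translate of this event by $b$ fails, or if the analogous event built from $-W$ fails. Call it bad also if $|\nabla\phi_m|>R$ or $|\phi-\phi_m|>1/R$ somewhere in $b+\Lambda_{10R}$. The first three events have range $O(R)$ and the last is covered by (\ref{trunc}). The bad set is therefore $\theta$-sparse for large $R$.

For good $b$, let $x_b^+$ be the starting point of a path in $\{\varphi\geq5h\}$ from $b+\Lambda_R$ to $b+\partial\Lambda_{10R}$. By (\ref{couple}), for good neighbours $x_b^+$ and $x_{b'}^+$ are connected in $\{\phi_m\geq3h\}\cap(b+\Lambda_{8R})$. Within distance $h/R$ of this connection we have $\phi\geq h$. Replacing the connection by a self-avoiding path on a fine grid gives (B) with $r_0=h/2R$. The other sign is identical.

\medskip
We now convert (B) into a bound on $\sigma_e$. The idea is that any membrane stretched between a positive and a negative path is crossed from end to end by the level sets $\{\phi=t\}$ with $|t|<h$. This is a quantitative form of the passage from excursion sets to nodal sets in \cite{drrv}.

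Fix $\theta$ with $16\sqrt\theta<1$, and the corresponding $R$. Consider an $n\times n$ array of sites in the plane $R\mathbb Z^2\times\{0\}$. Suppose that it has fewer than $n/2$ disjoint left-right crossings by good sites. By Menger's theorem and planar duality, some self-avoiding top-bottom path, with diagonal steps allowed, has $k\geq n$ sites of which at least half are bad. The probability of this is at most $n\sum_{k\geq n}(16\sqrt\theta)^k$, which tends to zero.

For each step $b\to b'$ of a good crossing, form the closed polygon $x_b^+\to x_{b'}^+\to x_{b'}^-\to x_b^-\to x_b^+$ from the two paths in (B) and two straight segments. Span it by the cone with apex $b$, and let $S$ be the sum of these oriented cones along the crossing. The boundary of $S$ consists of a positive path, a negative path and two end segments of bounded length. Since the crossings are disjoint, their surfaces together have area at most $C$ in any ball of radius $r_0$.

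Let $u=x_1+\chi$, with $\chi$ as in (\ref{var}). Let $\gamma\geq0$ be continuous with support in $[-h,h]$, and put $G(t)=\int_{-\infty}^t\gamma$ and $I=G(h)$. For $|y|\leq r_0$, the function $G(\phi)$ equals $I$ on the positive path translated by $y$, and $0$ on the translated negative path. Stokes' theorem gives
\begin{equation}
\fl I\,(nR-C_\chi)\leq\oint_{\partial S+y}G(\phi)\,\rmd u
=\int_{S+y}\gamma(\phi)\,\rmd\phi\wedge\rmd u
\leq\int_{S+y}\gamma(\phi)|\nabla\phi||\nabla u|\,\rmd A,
\end{equation}
where $C_\chi$ depends on $\chi$ but not on $n$.

Average over $y\in B_{r_0}$ and sum over the crossings. The right hand side is then at most $C$ times the volume integral of $\gamma(\phi)|\nabla\phi||\nabla u|$ over a fixed box of volume $Cn^2$. Taking the disorder average and letting $n\to\infty$ yields
\begin{equation}
cI\leq\av{\gamma(\phi)|\nabla\phi||\nabla u|}
\leq\av{\gamma(\phi)|\nabla u|^2}^{1/2}\av{\gamma(\phi)|\nabla\phi|^2}^{1/2}.
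\end{equation}
At a given point $\phi$ and $\nabla\phi$ are independent, so the last average is $D\av{\gamma(\phi)}\leq DI$. Hence
\begin{equation}
\av{\gamma(\phi)|e_1+\nabla\chi|^2}\geq c\int\gamma(t)\,\rmd t,
\label{key}
\end{equation}
with $c$ independent of both $\gamma$ and $\chi$. Let $\gamma$ increase to $e^{-\beta t^2/2}$ on $(-h,h)$, and use $\av\sigma=(1+\beta)^{-1/2}$. This gives
\begin{equation}
\kappa_e\geq c\sqrt{1+\beta}\int_{-h}^he^{-\beta t^2/2}\,\rmd t\geq c\int_{-h}^he^{-t^2/2}\,\rmd t,
\end{equation}
which is the first part of (\ref{res3}).

For the second part take $\chi=-\phi\,\partial_1\phi/(t+|\nabla\phi|^2)$ with $t>0$. Under the weight $\sigma/\av\sigma$ the value of $\phi$ has variance $1/(1+\beta)$, so the part of $\nabla\chi$ proportional to $\phi$ disappears as $\beta\to\infty$. Letting $t\to0$ afterwards, $e_1+\nabla\chi$ becomes the projection of $e_1$ orthogonal to $\nabla\phi$. Its mean square is $1-1/D$.

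\step{Two dimensions.}
Here the level zero is critical, and we use two known estimates. There is $\alpha\in(0,1)$ such that a rectangle of fixed shape and size $R$ is crossed in $\{\phi\geq-R^{-\alpha}\}$ with probability tending to one (theorem 1.15 of \cite{mv}). Also, for $1\leq r\leq R$, the set $\{\phi\geq0\}$ joins $B_r$ to $\partial B_R$ with probability at most $C(r/R)^c$ \cite{bg,mv}.

For the lower bound choose $R$ with $R^{-\alpha}=\epsilon/3$. Call $b\in R\mathbb Z^2$ good if it is outside the set in (\ref{trunc}), and both $\{\phi_m\geq-2\epsilon/3\}$ and $\{\phi_m\leq2\epsilon/3\}$ contain a circuit around the annulus $b+(\Lambda_{3R}\setminus\Lambda_R)$. By the first estimate and (\ref{trunc}), the bad sites are $o(1)$-sparse as $\beta\to\infty$.

A component of $\{|\phi|>\epsilon\}$ that meets $b+\Lambda_R$, with $b$ good, is confined to $b+\Lambda_{3R}$. A component of diameter greater than $9R$ therefore meets only bad squares. It follows that all components are bounded, and that the diameter $L$ of the one containing the origin satisfies $\av{L^4}\leq CR^4$.

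Let $\bar x(U)$ denote the barycentre of a set $U$. On each component $U$ put
\begin{equation}
f=x_2+\min\left(1,|\phi|/\epsilon-1\right)\left(\bar x_2(U)-x_2\right),
\end{equation}
and put $f=x_2$ elsewhere. Then $\nabla f=0$ where $|\phi|>2\epsilon$. Elsewhere $\sigma^{-1}\leq e^2$ and $|\nabla f|\leq1+L|\nabla\phi|/\epsilon$. From (\ref{dual}) we get $\kappa_e\geq\sigma_e\geq c\epsilon^2/R^2$, which is the lower bound in (\ref{res2}).

For the upper bound put $\delta=\beta^{-1/4}$ and $R=\delta^{-1/2}$. On each component $U$ of $\{|\phi|<2\delta\}$ with diameter at most $R$, take
\begin{equation}
\chi=\min\left(1,2-|\phi|/\delta\right)\left(\bar x_1(U)-x_1\right),
\end{equation}
and take $\chi=0$ elsewhere. The region $|\phi|\geq\delta$ contributes at most $C\epsilon^{-1}R^2\delta^{-2}e^{-\beta\delta^2/2}$ to $\kappa_e$, which decays faster than any power of $\beta$. The remaining contribution is at most the probability, under the weight $\sigma(0)/\av\sigma$, that the origin lies in a component of diameter greater than $R$.

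Write $\phi=\phi^\circ+\phi(0)\Delta$. The field $\phi^\circ$ is independent of $\phi(0)$, so the weight does not change its law. The event in question implies the event $H$ that $\{|\phi^\circ|<4\delta\}$ joins the origin to $\partial B_{R/2}$.

Let $r=\ln(1/\delta)$, so that $\Delta\leq\delta$ outside $B_r$. If $H$ occurs and $|\phi(0)|\leq1$, then $\{\phi\geq-5\delta\}$ joins $B_r$ to $\partial B_{R/2}$. Adding a constant of order $\delta$ to $W$ on $B_R$ raises $\phi$ by at least $5\delta$ on $B_{R/2}$. By the Cameron--Martin formula it changes probabilities by at most $C\delta R$. Hence
\begin{equation}
\Prob(H)\leq C(r/R)^c+C\delta R,
\end{equation}
which completes the proof of (\ref{res2}).

\section{The Two Dimensional Exponent}\label{lattice}

The critical exponents of the smooth field are not available to us, so to find the power in (\ref{res2}) we use a field whose nodal lines are exactly percolation interfaces. Attach independent standard Gaussian variables $g_v$ to the sites of the triangular lattice $\mathbb T$ with unit edges, and let $\phi$ interpolate them linearly on each triangle. A uniform random translation makes the field stationary, and the sixfold symmetry makes the diffusion isotropic. The variance of $\phi(x)$ lies between $1/3$ and $1$, so $\av\sigma$ is of order $\epsilon$.

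The result can be anticipated as follows. A site lets the particle pass between two nodal lines when $|g_v|$ is below a threshold $\delta$ of order $\epsilon\sqrt{\ln(1/\epsilon)}$. The lines then form a network of mesh $\xi=\delta^{-4/3}$, whose links have length $\xi^{7/4}$ and width $\epsilon$. This suggests
\begin{equation}
\sigma_e\asymp\epsilon\,\xi^{-7/4}=\epsilon\,\delta^{7/3},
\label{goal}
\end{equation}
where $\asymp$ denotes equality up to bounded factors. This is (\ref{res76}), and we now prove it.

A site is {\it open at level $t$} if $g_v>t$, and closed otherwise. An arm is a lattice path whose sites are all open or all closed. For small $\delta$ and $\xi=\delta^{-4/3}$ we use the following known facts.
\begin{enumerate}
\item[(P1)] At level $0$, an open and a closed arm join a fixed neighbourhood of the origin to distance $n$ with probability of order $n^{-1/4}$. For four alternating arms the order is $n^{-5/4}$ \cite{dglz}. By Kesten's relation \cite{kesten}, the characteristic length at the levels $\pm\delta$ is then of order $\xi$.
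\item[(P2)] For $|t|\leq\delta$ and $1\leq k\leq n\leq\xi$, the four-arm probability at level $t$ is at most $Cn^{-5/4}$. The probability of an open and a closed arm from distance $k$ to distance $n$ in a half-plane is at most $Ck/n$. For $n\geq\xi$, the ball $B_{40n}$ contains a path of diameter at least $n$, open at level $\delta$, with probability at most $Ce^{-cn/\xi}$ \cite{kesten,nolin,werner}.
\item[(P3)] Dilate a fixed smooth domain by $R$. Make one boundary arc open and the complementary arc closed, and consider the interface between them at level $0$. Rescale space by $R$ and the number of steps by $R^{7/4}$. The interface then converges in law, as a parametrised curve, to a continuous curve (theorem 1.4 of \cite{hls}, with (P1)).
\end{enumerate}
By equicontinuity, (P3) implies that for every $\theta>0$ there is $c_0>0$ with the following property. For large $R$, with probability at least $1-\theta$, every subarc of the interface with diameter at least $R$ has at least $2c_0R^{7/4}$ steps.

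\step{Two estimates on arms.}
Let $Q$ be convex and let $r\leq\min(\xi,{\rm diam}\,Q)$. For a site $v\in Q$ put $d=\min(r,{\rm dist}(v,\partial Q))$. Call $v$ {\it important} if it has four alternating arms to distance $d-2$, and an open and a closed arm in $Q$ to distance $r$. By (P2), at any level $|t|\leq\delta$ this has probability at most $C(1+d)^{-5/4}(1+d)/r$. Summing over $v$ gives
\begin{equation}
\sum_{v\in Q}\Prob(v\mbox{ is important})\leq C({\rm diam}\,Q)^2r^{-5/4}.
\label{imp}
\end{equation}

Next, let $X$ and $Y$ be sets of sites in $B_6$. Let $E_n(t,t')$ be the event that $\partial B_n$ is reached both by a path in $\{g>t\}$ starting in $X$ and by a path in $\{g\leq t'\}$ starting in $Y$. The paths need not be disjoint. The largest such event, which we call the {\it ring event}, has $X=Y=\mathbb T\cap(B_6\setminus B_4)$. It does not depend on the sites in $B_4$. We claim that for $|t|,|t'|\leq\delta$ and $7\leq n\leq\xi$,
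\begin{equation}
\Prob(E_n)\leq Cn^{-1/4},\qquad
|\partial_t\Prob(E_n)|+|\partial_{t'}\Prob(E_n)|\leq Cn^{1/2}.
\label{arms}
\end{equation}
This is a variant of the near-critical stability estimates of \cite{kesten,gps}. Let $\mu(t,t')$ be the maximum over $k\leq\xi$ of $k^{1/4}$ times the probability of the ring event of radius $k$, this probability being taken as $1$ for $k<7$.

By Russo's formula, $|\partial_t\Prob(E_n)|$ is at most the sum over $v$ of the probability that $v$ is pivotal for the first path and that the second path exists when $g_v=t$. Sites at bounded distance from the origin contribute $O(1)$. Suppose that $\rho\leq|v|<2\rho$ with $\rho$ large. A pivotal $v$ is then important at level $t$, for $Q=B_{\min(n,3\rho)}$ and $r=\rho/4$. The ring event of radius $\rho/2$ also occurs, and it depends on a disjoint set of sites. Summing (\ref{imp}) over dyadic $\rho$ gives
\begin{equation}
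|\partial_t\Prob(E_n)|\leq C\mu\sum_{\rho\leq n}\rho^{-1/4}\rho^{3/4}\leq C\mu\,n^{1/2},
\end{equation}
and likewise for $t'$. Along the segment from $(0,0)$ to $(t,t')$, parametrised by $[0,1]$, $\mu$ therefore grows at a rate at most $C\delta\xi^{3/4}\mu=C\mu$. Since $\mu(0,0)\leq C$ by (P1), Gronwall's inequality proves (\ref{arms}).

\step{The lower bound.}
Take $\delta=\frac14\epsilon\sqrt{\ln(1/\epsilon)}$, which exceeds $\epsilon$ for large $\beta$. Call $v$ {\it weak} if $|g_v|\leq\delta$. Let $\tilde\phi$ be the interpolation obtained after setting $g_v$ to zero at the weak sites, so that $|\phi-\tilde\phi|\leq\delta$.

The components of $\{\tilde\phi\neq0\}$ correspond to the lattice clusters of $\{g>\delta\}$ and $\{g<-\delta\}$. By (P2) they are bounded, and only finitely many surround any point. Define
\begin{equation}
w(x)=\inf_{\Gamma}\,\sup_{\Gamma}|\tilde\phi|,
\end{equation}
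where $\Gamma$ runs over the paths from $x$ to infinity. Clearly $w\geq|\tilde\phi|$. Adding a short segment to $\Gamma$ shows that $w$ is locally Lipschitz with $|\nabla w|\leq|\nabla\tilde\phi|$.

A point has $w>0$ exactly when it belongs to, or is surrounded by, a component of $\{\tilde\phi\neq0\}$. The components $U$ of $\{w>0\}$ are thus the outermost components of $\{\tilde\phi\neq0\}$, with their holes filled. In (\ref{dual}) we take
\begin{equation}
f=x_2+\min(1,w/\epsilon)\left(\bar x_2(U)-x_2\right)
\end{equation}
on each $U$, and $f=x_2$ where $w=0$.

Let $\tau$ be a triangle with a vertex at the origin. The gradient of $f$ vanishes on $\tau$ unless $\tau$ is joined to infinity in $\{|\tilde\phi|<\epsilon\}$. Such a connection yields infinite lattice paths from $\tau$ in both $\{g>-\delta\}$ and $\{g\leq\delta\}$, so the ring event $E_\xi(-\delta,\delta)$ occurs. If $L$ is the largest diameter of a component $U$ meeting $\tau$, then
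\begin{equation}
\fl\int_\tau\sigma^{-1}|\nabla f|^2\leq C(1+L)^2\,1_{E_\xi}\,Z,\qquad
Z=\int_\tau\sigma^{-1}1_{\{|\tilde\phi|\leq\epsilon\}}\left(1+\epsilon^{-2}|\nabla\tilde\phi|^2\right).
\label{tri}
\end{equation}

The set $\{|\tilde\phi|\leq\epsilon\}\cap\tau$ lies in a strip of width $2\epsilon/|\nabla\tilde\phi|$. On it $\sigma^{-1}\leq e^{1/2}$ if $\tau$ has no weak vertex. Otherwise $\sigma^{-1}\leq\exp(2\delta^2/\epsilon^2)=\epsilon^{-1/8}$. A vertex is weak with probability at most $\delta$, so
\begin{equation}
\av Z\leq C\epsilon^{-1}(1+\delta\epsilon^{-1/8})\leq C/\epsilon .
\end{equation}

Let $L'$ be the largest $n\geq\xi$ for which $B_{20n}\setminus B_{2\xi}$ contains a path of diameter at least $n$ in $\{g>\delta\}$ or in $\{g<-\delta\}$. Put $L'=\xi$ if there is no such $n$. Then $L\leq10L'$, and $\av{L'^2}\leq C\xi^2$ by (P2). The variables $Z$, $1_{E_\xi}$ and $L'$ depend on disjoint sets of sites. Equations (\ref{dual}), (\ref{arms}) and (\ref{tri}) now give $\sigma_e^{-1}\leq C\epsilon^{-1}\xi^{-1/4}\xi^2$, which is the lower bound in (\ref{goal}).

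\step{The upper bound.}
Now take $\delta=8\epsilon\sqrt{\ln(1/\epsilon)}$ and fix a small $\theta$. We will choose an integer $R$ equal to a small fixed fraction of $\xi$, and $r$ equal to a small fixed fraction of $R$. The main step is to show that a conducting path across a rectangle of size $R$ must follow a long interface.

Consider one of the four $6R\times2R$ rectangles that make up $\Lambda_{3R}\setminus\Lambda_R$. Prolong its long sides by $R$ at both ends, obtaining segments $S_0$ and $S_1$. Join these by two end arcs so as to bound a smooth convex domain $Q$ of fixed shape.

Let $\Gamma_1,\dots,\Gamma_k$ be the level $0$ interfaces that cross $Q$ from $S_0$ to $S_1$, in their order along $Q$. We identify each step of an interface with the lattice edge $xy$ that it crosses, where $g_x>0>g_y$. The open side of each $\Gamma_i$ is connected to $S_0$ and its closed side to $S_1$. Hence all the $\Gamma_i$ are subarcs of the single interface obtained by making $S_0$ open and the rest of $\partial Q$ closed. By (P3), with probability at least $1-\theta$ each of them has at least $2N$ edges, where $N=c_0R^{7/4}$.

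Call an edge $xy$ of some $\Gamma_i$ {\it solid} if ${\rm dist}(x,\partial Q)>3r$, and if the circle of radius $3r$ about $x$ is reached from $x$ in $\{g>\delta\}$ and from $y$ in $\{g<-\delta\}$. Every edge of a $\Gamma_i$ has an open and a closed arm at level $0$ to distance $R/2$. Apply the first estimate in (\ref{arms}) to the edges near $\partial Q$, and the second, with $X=\{x\}$ and $Y=\{y\}$, to the others. The mean number of edges that are not solid is then at most
\begin{equation}
C\left(rR^{3/4}+\delta R^2r^{1/2}\right)\leq C\left(r/R+\delta R^{3/4}\right)R^{7/4}.
\label{nonsolid}
\end{equation}
By (\ref{imp}), the mean number of sites $v\in Q$ that have $|g_v|\leq\delta$ and are important at the level $g_v$ is at most
\begin{equation}
C\,\delta R^{3/4}(R/r)^{5/4}.
\label{nimp}
\end{equation}
Recall that $\delta R^{3/4}=(R/\xi)^{3/4}$. Choose first $r/R$ and then $R/\xi$ so small that (\ref{nonsolid}) is at most $\theta N$ and (\ref{nimp}) is at most $\theta$. With probability at least $1-3\theta$, each $\Gamma_i$ then has at least $N$ solid edges and there is no such important site. We work on this event.

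Regard the end arcs as permanently open, and raise the level from $0$ to $\delta$. Consider two objects, each an end arc or the open endpoint of a solid edge, that are connected in $Q$ at level $0$. Suppose that they become disconnected when a site $v$ closes. Then $v$ is adjacent to two distinct open clusters that both reach distance $r$ from it. At most one of them uses an end arc within that distance, and by planar duality they are separated by closed arms. So $v$ is important at the level $g_v$, which we have excluded. The two objects are therefore still connected at level $\delta$. The same holds with the signs reversed.

The interfaces $\Gamma_i$ cut $Q$ into $k+1$ regions. In each region the two delimiting interfaces or end arcs are joined at level $0$ by a path of one sign, since otherwise the region would contain a further crossing interface. By the previous paragraph there are connected sets $K_0,\dots,K_k$ with the following properties.
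\begin{itemize}
\item Each $K_i$ consists of end arcs and of lattice paths on which $|\phi|>\delta$.
\item $K_0$ contains the first end arc and $K_k$ the second.
\item Every solid edge of $\Gamma_i$ joins $K_{i-1}$ to $K_i$.
\end{itemize}

Let $\pi$ be a simple path in $\{|\phi|<\delta\}$ that crosses the rectangle between its long sides. It separates the two end arcs in $Q$ and avoids every $K_i$. It therefore separates $K_{i-1}$ from $K_i$ for some $i$, and so it meets at least $N$ solid edges.

We encode this in a weight on paths. Let $\mathcal S$ be the set of sites $x\in\Lambda_{4R}$ around which the ring event $E_{R/2}(0,0)$ occurs, and let
\begin{equation}
\varrho=\frac6N\sum_{x\in\mathcal S}1_{x+B_2}
+1_{\{|\phi|\geq\delta/2\}}\left(1+\frac{2|\nabla\phi|}{\delta}\right),
\end{equation}
where on lattice edges $|\nabla\phi|$ is the largest of the adjacent values. Suppose that the event above holds for all four rectangles. Then every path from $\Lambda_R$ to $\partial\Lambda_{3R}$ has $\int\varrho\,\rmd s\geq1$. The second term ensures this if the path visits $\{|\phi|\geq\delta\}$, and the first term ensures it otherwise.

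The ring event around $x$ is independent of $\sigma$ on $x+B_2$. Using (\ref{arms}) and $R\leq\epsilon^{-4/3}$ we find
\begin{equation}
\av{\int_{\Lambda_{3R}}\sigma\varrho^2}
\leq CN^{-2}R^{7/4}\epsilon+CR^2\delta^{-2}\epsilon^8\leq C\epsilon R^{-7/4}.
\end{equation}
Let $u_0(x)$ be the smaller of $1$ and the $\varrho$-distance from $x$ to the complement of $\Lambda_{3R}$, so that $|\nabla u_0|\leq\varrho$. By Markov's inequality, with probability at least $1-13\theta$,
\begin{equation}
\fl u_0=1\mbox{ on }\Lambda_R,\qquad u_0=0\mbox{ outside }\Lambda_{3R},\qquad
\int\sigma|\nabla u_0|^2\leq\lambda:=C\epsilon R^{-7/4}.
\label{cutoff}
\end{equation}
Here $C$ depends on $\theta$.

It remains to assemble a trial function. Call $b\in R\mathbb T$ good if the translated construction gives a function $u_b$ satisfying (\ref{cutoff}) around $b$. For bad $b$ let $u_b$ be a fixed Lipschitz cutoff, equal to $1$ on $b+\Lambda_R$ and supported in $b+\Lambda_{3R}$. Goodness has range $O(R)$, so the bad set is as sparse as we wish when $\theta$ is small.

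Link $b$ and $b'$ if $|b-b'|\leq9R$ and at least one of them is bad. The diameters of the resulting classes have exponential tails on the scale $R$. Let $y_b$ be the first coordinate of the barycentre of the class of $b$, and put
\begin{equation}
u=\sum_by_bu_b\Big/\sum_bu_b .
\end{equation}
The denominator is at least $1$. After a random translation of $R\mathbb T$, the field $u-x_1$ is stationary.

If $b$ is bad, $u$ is constant on $b+\Lambda_{3R}$. Elsewhere $|\nabla u|\leq CL\sum_{b\ {\rm good}}|\nabla u_b|$, where now $L$ is $R$ plus the largest diameter of the nearby classes. The mean energy per unit area is thus at most $C\lambda\av{L^2}/R^2\leq C\lambda$. Since $R$ is a fixed fraction of $\xi$, equation (\ref{var}) gives the upper bound in (\ref{goal}). This completes the proof of (\ref{res76}).

\section{Conclusions}

The dynamical transition found in \cite{td} for the potential $\phi^2/2$ occurs only in one dimension. The barriers have an exponential tail in every dimension, but for $D\geq2$ the particle goes around the high ones, so a trap model built on their statistics does not describe it.

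In two dimensions the transition is pushed to zero temperature, and the diffusion constant decays as a power of $T$ rather than by an Arrhenius law. For the field built on the triangular lattice we found
\begin{equation}
\kappa_e\asymp\left(T\ln(1/T)\right)^{7/6}.
\end{equation}
The exponent is half the product of the correlation length exponent $4/3$ and the interface dimension $7/4$ of percolation. In three or more dimensions the particle diffuses along the nodal surface, and cooling reduces its diffusion constant by at most a bounded factor.

Two points are not proved here. Universality suggests that the exponent $7/6$ also holds for the smooth planar field, for which we have established only the power law bounds (\ref{res2}). For $D\geq3$ we expect $\kappa_e$ to converge as $T\to0$, to the diffusion constant of a particle confined to the nodal surface. We have shown only that its limit points lie in $(0,1-1/D]$.

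\end{document}
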